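\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\GBV}[1]{GBV(#1)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Generalized bounded variation: a short proof]{A short proof of Lukic's
theorems on recursion coefficients of generalized bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal polynomial, bounded variation, Riccati equation,
Wigner--von Neumann potential}
\subjclass[2020]{42C05, 47B36}

\begin{document}

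\begin{abstract}
Lukic proved that if the Verblunsky or Jacobi coefficients of a measure are an
$\ell^p$ perturbation of the free ones, and the perturbation has generalized
bounded variation, then on the unit circle or on $(-2,2)$ the measure is
absolutely continuous, with a continuous positive density, outside an explicit
finite set.

We give a short proof of both results, for every $p$. An iteration that uses only
polynomials in the shift operator solves the associated Riccati equation up to a
summable error, and the invariance of the Poisson kernel then gives convergence
of the Bernstein--Szeg\H{o} densities. No Pr\"ufer phases or combinatorial
identities are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectral effect of decaying oscillatory recursion
coefficients on orthogonal polynomials on the unit circle (OPUC) and on the real
line (OPRL). Background on both can be found in \cite{OPUC1,Rice}.

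Let $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ be an infinitely supported
probability measure on $\partial\mathbb D$. Its orthonormal polynomials
$\varphi_n$ and its Verblunsky coefficients $\alpha_n\in\mathbb D$, $n\ge0$, are
related by
\begin{equation}\label{szego}
\sqrt{1-\abs{\alpha_n}^2}\,\varphi_{n+1}(z)=z\varphi_n(z)-\bar\alpha_n\varphi_n^*(z),
\qquad \varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}.
\end{equation}

Similarly, let $d\rho=f(x)\,dx+d\rho_s$ be an infinitely supported probability
measure on $\mathbb R$ with finite moments. Its orthonormal polynomials $p_n$ and
its Jacobi coefficients $a_n>0$, $b_n\in\mathbb R$, $n\ge1$, are related by
\begin{equation}\label{jacobi}
a_{n+1}p_{n+1}(x)=(x-b_{n+1})p_n(x)-a_np_{n-1}(x),
\end{equation}
where $p_{-1}=0$, $p_0=1$, and we set $a_0=1$. The coefficients will always be
bounded, so $\rho$ has compact support and is the spectral measure of the
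corresponding Jacobi matrix.

The following condition was introduced by Wong \cite{Won}; the terminology is
that of Lukic \cite{L11}.

\begin{defn}
For $\phi\in\mathbb R$, a sequence $\beta$ is of \emph{rotated bounded variation}
with phase $\phi$ when
\begin{equation}\label{rbv}
\sum_n\abs{e^{i\phi}\beta_{n+1}-\beta_n}<\infty .
\end{equation}
For a finite set $A\subset\mathbb R$, the class $\GBV{A}$ of sequences of
\emph{generalized bounded variation} consists of the finite sums of such
sequences with phases in $A$.
\end{defn}

The model examples are finite linear combinations of the Wigner--von Neumann
sequences $n^{-\gamma}\cos(n\phi+\delta)$, $\gamma>0$.

We write $kA$ for the $k$-fold sumset $A+\dots+A$, with $0A=\{0\}$. Our purpose
is to reprove the two main theorems of \cite{L11}.

\begin{thm}[OPUC]\label{TUC}
Suppose that $\{\alpha_n\}\in\ell^p\cap\GBV{A}$, where $A\subset\mathbb R$ is
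finite and $p=2q+1$ is a positive odd integer. Put
\begin{equation}\label{BUC}
B=qA-(q-1)A,\qquad S=\{e^{i\eta}\mid\eta\in B\},
\end{equation}
with $B=\emptyset$ when $q=0$. Then
\begin{enumerate}[\rm (i)]
\item $\supp\mu_s\subset S$, so the singular continuous part of $\mu$ vanishes;
\item on $\partial\mathbb D\setminus S$, the density $w$ is continuous and
strictly positive.
\end{enumerate}
\end{thm}

\begin{thm}[OPRL]\label{TRL}
Let $A\subset\mathbb R$ be finite and let $p$ be a positive integer. Suppose that
$\{b_n\}\in\ell^p\cap\GBV{A}$ and that one of the following holds:
\begin{enumerate}[\rm $1^\circ$]
\item $\{a_n^2-1\}\in\ell^p\cap\GBV{A}$;
\item $\{a_n-1\}\in\ell^p\cap\GBV{A}$.
\end{enumerate}
Put
\begin{equation}\label{BRL}
\begin{gathered}
B=(p-1)(A\cup\{0\}),\\
S=\{2\cos(\eta/2)\mid\eta\in(0,2\pi)\cap(B+2\pi\mathbb Z)\}.
\end{gathered}
\end{equation}
Then
\begin{enumerate}[\rm (i)]
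\item $\supp\rho_s\cap(-2,2)\subset S$, and the singular continuous part of
$\rho$ vanishes;
\item on $(-2,2)\setminus S$, the density $f$ is continuous and strictly
positive.
\end{enumerate}
\end{thm}

\begin{remark}
In case $2^\circ$, \cite{L11} has the larger set $(A+A)\cup A\cup\{0\}$ in place
of $A\cup\{0\}$. That it can be reduced is to be expected from
\cite[Remark~1.1]{L11}; in our proof this takes no extra work.
\end{remark}

\begin{remark}
In \eqref{BRL}, phases are taken modulo $2\pi$. The proof in \cite{L11} does the
same, although the formula for $S$ printed there leaves this implicit, and it is
necessary. Let $c_n$ repeat the values $1,1,-2$, put $\psi_0=0$ and
$\psi_n=c_n/n$ for $n\ge1$, and take $a_n=1$,
$b_n=-1-(\psi_{n-1}+\psi_{n+1})/\psi_n$. Then $\psi\in\ell^2$ is an eigenvector
of the Jacobi matrix, so $\rho(\{-1\})>0$. Also
$b_n=(c_{n+1}-c_{n-1})/(nc_n)+O(n^{-2})$ lies in $\ell^2\cap\GBV{A}$ with
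$A=\{0,\pm2\pi/3\}$. The equation $2\cos(\eta/2)=-1$ has the solution
$4\pi/3\in A+2\pi\mathbb Z$, but no solution in $A$.
\end{remark}

Results of this type begin with Weidmann's theorem \cite{Wei} on potentials of
bounded variation, whose OPRL and OPUC versions are due to M\'at\'e--Nevai
\cite{MN} and Peherstorfer--Steinbauer \cite{PS}. Wong \cite{Won} treated several
phases for OPUC in $\ell^2$. Janas--Simonov \cite{JS} treated a Wigner--von
Neumann potential with $\gamma>1/3$ by conjugating the transfer matrices to
diagonal form up to a summable error, and remarked that their method extends to
smaller $\gamma$. The general theorems were proved in \cite{L11} by repeated
summation by parts in the equation for the Pr\"ufer amplitude. Two obstacles
arise there. Higher harmonics of the Pr\"ufer phase create poles outside $S$,
which are shown to be removable by a family of combinatorial identities. There
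are also non-oscillating terms, which are shown to cancel by an argument by
contradiction. The Pr\"ufer method was later carried over to Schr\"odinger
operators, infinitely many phases, periodic backgrounds and Dirac operators
\cite{L13,L14,LO,Gwa}; in particular, Lukic--Ong \cite{LO} dispose of the second
obstacle by a Wronskian argument. Kr\"uger \cite{Kru} and Lukic \cite{L13} showed
that the eigenvalues permitted by larger $p$ do occur.

We work instead with the Riccati equation obeyed by the Schur functions or the
$m$-functions, and neither obstacle appears. The linear part of this equation is
$1-zT$, where $T$ is the shift. This is the only operator we invert, so no poles
are created outside $S$. An approximate solution gives an almost conserved
quantity directly, so there is nothing to cancel. As far as we know, this
proof is new, but its ingredients have a history. Changes of variables that leave
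a summable error are standard in asymptotic integration \cite{HL,JS}, and Yafaev
\cite{Yaf} uses an approximate solution with summable remainder in the bounded
variation case. The invariant of Section~\ref{SUC} appears in Khrushchev's
formula for $w$ in terms of Schur functions \cite{Khr}. The approximating
measures of Section~\ref{SRL} are those associated with Dombrowski--Nevai
\cite{DN}; see \cite[Section~2]{Sexp}. A B\'ezout identity for polynomials in $T$
is used in \cite[Lemma~2.1]{L11} to separate the phases; we use one to solve the
equation. Finally, the quadratic recursion for small divisors in
\cite[(1.9)]{L14} already has the form of a Riccati expansion.

Section~\ref{SGBV} extracts what we need from the hypotheses.
Sections~\ref{SUC} and~\ref{SRL} set up the invariant for OPUC and for OPRL.
From then on the two cases are treated together: Section~\ref{SRic} solves the
Riccati equation, and Section~\ref{SPf} deduces the theorems. Apart from
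textbook facts, which are stated where they are used, the paper is
self-contained.

\section{Generalized Bounded Variation}\label{SGBV}

We show here that a single polynomial in the shift makes all the relevant
products of recursion coefficients summable. Sequences are indexed by $n\ge1$ and
multiplied pointwise, and $(T\beta)_n=\beta_{n+1}$. Thus \eqref{rbv} says that
$(1-e^{i\phi}T)\beta\in\ell^1$. With $B$ as in \eqref{BUC} or \eqref{BRL}, let
\begin{equation}\label{P}
P(t)=\prod_{\phi\in B}(1-e^{i\phi}t).
\end{equation}
For OPRL, let $s_n=a_n^2-1$ in case $1^\circ$ and $s_n=a_n-1$ in case $2^\circ$.

\begin{defn}
An \emph{admissible monomial of degree $d\ge1$} is a product of $d$ sequences of
the following kind, where the shift $k\ge0$ may vary from factor to factor.
\begin{itemize}
\item For OPUC, $d=2j-1$, with $j$ factors of the form $T^k\alpha$ and $j-1$
factors of the form $T^k\bar\alpha$.
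\item For OPRL, each factor has the form $T^ks$ or $T^kb$.
\end{itemize}
\end{defn}

\begin{lemma}\label{Lmon}
Let $m$ be an admissible monomial of degree $d$. Then
\begin{enumerate}[\rm (i)]
\item $m_n\to0$, and $m\in\ell^1$ if $d\ge p$;
\item $P(T)m\in\ell^1$ for every $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every factor is in $\ell^p$, so this follows from H\"older's inequality.

(ii) By (i) we may assume $d<p$. Condition \eqref{rbv} means that
$e^{in\phi}\beta_n$ has bounded variation, and sequences of bounded variation are
closed under shifts, conjugation and products. Hence shifting preserves a phase,
conjugation changes its sign, and phases add under multiplication. Expanding each
factor, we write $m$ as a finite sum of sequences of rotated bounded variation.
Their phases lie in $jA-(j-1)A$ with $j\le q$ for OPUC, and in $dA$ with
$d\le p-1$ for OPRL. These sets are contained in $B$: in the first case add and
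subtract one element of $A$ repeatedly, and in the second add zeros. So each
summand is sent into $\ell^1$ by one of the commuting factors of $P(T)$, and the
other factors preserve $\ell^1$.
\end{proof}

\section{The Schur Algorithm --- OPUC}\label{SUC}

Let $z=e^{i\eta}$ with $\eta\in\mathbb R$. Recall that
$\abs{\varphi_n^*(z)}=\abs{\varphi_n(z)}>0$, where positivity follows from
\eqref{szego} by induction. For $\abs\xi<1$, define
\begin{equation}\label{EFUC}
E_n(\xi)=\frac{\abs{\varphi_n^*(z)-\xi\varphi_n(z)}^2}{1-\abs\xi^2},
\qquad
F_n(\xi)=\frac{z\xi+z\alpha_n}{1+\bar\alpha_n\xi}.
\end{equation}
The dependence on $\eta$ is suppressed. The map $F_n$ is an automorphism of
$\mathbb D$; it is one step of the Schur algorithm, run backwards. Up to a factor
independent of $\xi$, the function $1/E_n$ is a Poisson kernel.

\begin{lemma}\label{LUC}
The following hold.
\begin{enumerate}[\rm (i)]
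\item $E_{n+1}(\xi)=E_n(F_n(\xi))$.
\item On the disk $\abs\xi\le1/2$, the function $\log E_n$ is Lipschitz with
constant $6$.
\item The measures $d\eta/(2\pi E_n(0))$ converge weakly to $d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conjugating \eqref{szego} and multiplying by $z^{n+1}$ gives
$\sqrt{1-\abs{\alpha_n}^2}\,\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n$.
Combined with \eqref{szego}, this yields
\[
\sqrt{1-\abs{\alpha_n}^2}\,(\varphi_{n+1}^*-\xi\varphi_{n+1})
=(1+\bar\alpha_n\xi)\bigl(\varphi_n^*-F_n(\xi)\varphi_n\bigr).
\]
Take the squared modulus and divide by the identity
\[
(1-\abs{\alpha_n}^2)(1-\abs\xi^2)=\abs{1+\bar\alpha_n\xi}^2\bigl(1-\abs{F_n(\xi)}^2\bigr).
\]

(ii) With $\kappa=\varphi_n/\varphi_n^*$, we have $\abs\kappa=1$ and
\[
\log E_n(\xi)=\log E_n(0)+2\log\abs{1-\kappa\xi}-\log(1-\abs\xi^2).
\]
For $\abs\xi\le1/2$, the last two terms have gradients of size at most $4$ and
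$4/3$.

(iii) Since $E_n(0)=\abs{\varphi_n(e^{i\eta})}^2$, this is the
Bernstein--Szeg\H{o} approximation, which is valid for every infinitely supported
probability measure on $\partial\mathbb D$ \cite[Theorem~1.7.8]{OPUC1}.
\end{proof}

\section{Coefficient Stripping --- OPRL}\label{SRL}

On the real line, the upper half-plane takes the place of the disk. For
$0<\eta<2\pi$, let
\[
\zeta=e^{i\eta/2},\qquad z=\zeta^2=e^{i\eta},\qquad x=\zeta+\bar\zeta,\qquad
\sigma=\Im\zeta>0 .
\]
For $\Im\omega>0$ and $n\ge0$, define
\[
\tilde E_n(\omega)=\frac{\abs{a_np_n(x)-\omega p_{n-1}(x)}^2}{\Im\omega},
\qquad
\tilde F_n(\omega)=\frac{a_n^2}{x-b_{n+1}-\omega}.
\]
Then $\Im\tilde F_n(\omega)>0$. Also $\tilde E_n(\omega)>0$, because $p_n(x)$ and
$p_{n-1}(x)$ are real and not both zero. We move the origin to $\zeta$: for
$\Im\xi>-\sigma$, put $E_n(\xi)=\tilde E_n(\zeta+\xi)$ and
\begin{equation}\label{FRL}
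F_n(\xi)=\tilde F_n(\zeta+\xi)-\zeta
=\frac{z\xi+\zeta(a_n^2-1)+zb_{n+1}}{1-\zeta b_{n+1}-\zeta\xi}.
\end{equation}

\begin{lemma}\label{LRL}
The following hold.
\begin{enumerate}[\rm (i)]
\item $E_{n+1}(\xi)=E_n(F_n(\xi))$.
\item On the disk $\abs\xi\le\sigma/2$, the function $\log E_n$ is Lipschitz with
constant $6/\sigma$.
\item The measures $dx/(\pi E_n(0))$ converge to $d\rho$ when tested against
continuous functions with compact support in $(-2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\omega'=\tilde F_n(\omega)$. By \eqref{jacobi} and the definition of
$\tilde F_n$,
\[
a_{n+1}p_{n+1}-\omega p_n=\frac{a_n}{\omega'}\,(a_np_n-\omega'p_{n-1}),
\qquad
\Im\omega=\frac{a_n^2}{\abs{\omega'}^2}\,\Im\omega' .
\]
Therefore $\tilde E_{n+1}=\tilde E_n\circ\tilde F_n$, which is (i).

(ii) With $\kappa=p_{n-1}/(a_np_n-\zeta p_{n-1})$, we have
$\abs\kappa\le1/\sigma$ and
\[
\log E_n(\xi)=\log E_n(0)+2\log\abs{1-\kappa\xi}-\log(1+\sigma^{-1}\Im\xi).
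\]
For $\abs\xi\le\sigma/2$, the last two terms have gradients of size at most
$4/\sigma$ and $2/\sigma$.

(iii) Let $\rho^{(n)}$ be the measure whose Jacobi coefficients are
\[
a_1,\dots,a_{n-1},1,1,\dots\qquad\text{and}\qquad b_1,\dots,b_n,0,0,\dots .
\]
These measures are supported in a common compact interval, and each moment of
$\rho^{(n)}$ equals that of $\rho$ for large $n$. Hence $\rho^{(n)}\to\rho$
weakly, and it suffices to identify $\rho^{(n)}$ on $(-2,2)$.

Allow $\Im x<0$ for the moment. The Stieltjes transform
$G(x)=\int(x-t)^{-1}d\rho(t)$ obeys $G=1/(x-b_1-a_1^2G^{(1)})$, where $G^{(1)}$
corresponds to the coefficients with $a_1,b_1$ deleted
\cite[Section~3.2]{Rice}. Applying this $n$ times to $\rho^{(n)}$ shows that its
transform is
\[
G_n(x)=\tilde F_0\circ\dots\circ\tilde F_{n-1}\bigl(G_{\mathrm{free}}(x)\bigr).
\]
Here $G_{\mathrm{free}}(x)$ is the root of $\omega^2-x\omega+1=0$ in the upper
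half-plane, and it extends continuously to $(-2,2)$ with value $\zeta$. For
$\Im x\le0$ and $\Im\omega>0$, each $\tilde F_k$ is jointly continuous with
values in the upper half-plane. So $G_n$ also extends continuously to $(-2,2)$.
There, by (i) and $\tilde E_0(\omega)=1/\Im\omega$,
\[
\frac1{\Im G_n(x)}=\tilde E_0\circ\tilde F_0\circ\dots\circ\tilde F_{n-1}(\zeta)
=\tilde E_n(\zeta)=E_n(0).
\]
By Stieltjes inversion, $d\rho^{(n)}=dx/(\pi E_n(0))$ on $(-2,2)$.
\end{proof}

\section{The Riccati Equation}\label{SRic}

By part (i) of Lemmas~\ref{LUC} and~\ref{LRL}, $E_n(g_n)$ is independent of $n$
along any solution of the Riccati equation $g_n=F_n(g_{n+1})$. In this section we
construct a decaying sequence that solves this equation up to a summable error.

Fix a compact interval $I$ disjoint from $B+2\pi\mathbb Z$, with
$I\subset(0,2\pi)$ for OPRL, and let $\eta$ range over $I$. Both \eqref{EFUC} and
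\eqref{FRL} have the form
\[
F_n(\xi)=\frac{z\xi+u_n}{1+v_n+y_n\xi},
\]
with
\begin{align*}
u&=z\alpha, & v&=0, & y&=\bar\alpha &&\text{for OPUC},\\
u&=\zeta(a^2-1)+zTb, & v&=-\zeta Tb, & y&=-\zeta &&\text{for OPRL}.
\end{align*}
For a sequence $g$, define
\[
N(g)=u-(v+y\,Tg)\,g .
\]
Then, whenever $F_n(g_{n+1})$ is defined,
\begin{equation}\label{defect}
g_n-F_n(g_{n+1})=\frac{\bigl((1-zT)g-N(g)\bigr)_n}{1+v_n+y_ng_{n+1}} .
\end{equation}

For $k\ge1$, let $\M_k$ be the space of finite linear combinations of admissible
monomials of degree at least $k$, with coefficients that are continuous functions
of $\eta\in I$. It is invariant under $T$. We have $u\in\M_1$; in case $2^\circ$,
this is because $a^2-1=2s+s^2$. Moreover,
\begin{equation}\label{prod}
g\in\M_1,\ h\in\M_k\quad\Longrightarrow\quad vh\in\M_{k+1},\ \ ygh\in\M_{k+1}.
\end{equation}
For OPRL this is immediate. For OPUC, each monomial of $gh$ has two more factors
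$\alpha$ than $\bar\alpha$, and multiplication by $y=\bar\alpha$ makes it
admissible. In particular, $N$ maps $\M_1$ into itself.

Call a sequence $h(\eta)$ \emph{uniformly summable} if
$\sum_n\sup_{\eta\in I}\abs{h_n(\eta)}<\infty$. By Lemma~\ref{Lmon}, elements of
$\M_1$ tend to $0$ uniformly on $I$, and elements of $\M_p$ and of $P(T)\M_1$ are
uniformly summable.

\begin{lemma}\label{Lric}
There is $g\in\M_1$ such that $(1-zT)g-N(g)$ is uniformly summable.
\end{lemma}

\begin{proof}
By \eqref{P} and the choice of $I$, we have $P(\bar z)\ne0$. The polynomial
$1-P(t)/P(\bar z)$ vanishes at $t=\bar z=1/z$, so
\begin{equation}\label{bezout}
(1-zt)R(t)=1-\frac{P(t)}{P(\bar z)}
\end{equation}
for a polynomial $R$ whose coefficients are continuous in $\eta\in I$. Thus
$R(T)$ preserves every $\M_k$. Define elements of $\M_1$ by
\[
g^{(0)}=0,\qquad g^{(k+1)}=R(T)N(g^{(k)}).
\]
If $g,h\in\M_1$ and $g-h\in\M_k$, then by \eqref{prod},
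\[
N(g)-N(h)=-(v+y\,Tg)(g-h)-y\,h\,T(g-h)\in\M_{k+1}.
\]
Since $g^{(1)}-g^{(0)}\in\M_1$, induction gives $g^{(k)}-g^{(k-1)}\in\M_k$ for all
$k\ge1$.

Take $g=g^{(p-1)}$. Substituting $T$ for $t$ in \eqref{bezout} and applying both
sides to $N(g)$, we obtain
\[
(1-zT)g-N(g)=(1-zT)\bigl(g-g^{(p)}\bigr)-P(T)\frac{N(g)}{P(\bar z)} .
\]
The first term on the right is in $\M_p$ and the second is in $P(T)\M_1$, so both
are uniformly summable.
\end{proof}

\section{Proof of the Theorems}\label{SPf}

\begin{proof}[Proof of Theorems~\ref{TUC} and~\ref{TRL}]
Let $I$ be as in Section~\ref{SRic} and let $g$ be given by Lemma~\ref{Lric}. Put
$\delta=1$ for OPUC and $\delta=\min_{\eta\in I}\sin(\eta/2)$ for OPRL. As
$n\to\infty$, both $g_n$ and $v_n+y_ng_{n+1}$ tend to $0$ uniformly on $I$. Hence,
by \eqref{defect}, for some $n_0$ the numbers
\[
\varepsilon_n=\sup_{\eta\in I}\abs{g_n-F_n(g_{n+1})},\qquad n\ge n_0,
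\]
are well defined and summable. Increasing $n_0$, we may assume that $g_n$ and
$F_n(g_{n+1})$ lie in the disk $\abs\xi\le\delta/2$ for all $n\ge n_0$ and
$\eta\in I$. Parts (i) and (ii) of Lemma~\ref{LUC} or Lemma~\ref{LRL} now give
\begin{align*}
\bigl\lvert\log E_{n+1}(g_{n+1})-\log E_n(g_n)\bigr\rvert
&=\bigl\lvert\log E_n(F_n(g_{n+1}))-\log E_n(g_n)\bigr\rvert
\le\frac{6\varepsilon_n}{\delta},\\
\bigl\lvert\log E_n(g_n)-\log E_n(0)\bigr\rvert&\le\frac{6\abs{g_n}}{\delta}.
\end{align*}
By the first estimate, $\log E_n(g_n)$ converges uniformly on $I$. By the second,
so does $\log E_n(0)$. These are continuous functions of $\eta$, so $1/E_n(0)$
converges uniformly on $I$ to a continuous, strictly positive function.

By part (iii) of the same lemmas, on the open arc or interval parametrized by the
interior of $I$, the measure is purely absolutely continuous with density
\[
w=\lim_{n\to\infty}\frac1{E_n(0)}\quad\text{for OPUC},\qquad
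f=\lim_{n\to\infty}\frac1{\pi E_n(0)}\quad\text{for OPRL}.
\]
As $I$ varies, these open sets cover $\partial\mathbb D\setminus S$ or
$(-2,2)\setminus S$. This proves (ii), and the statement about the support of the
singular part in (i), in both theorems.

It remains to note that the singular part is carried by a countable set. For OPUC
that set is $S$. For OPRL, $a_n\to1$ and $b_n\to0$, so by Weyl's theorem the
Jacobi matrix has essential spectrum $[-2,2]$ (see \cite[Section~1.4]{Rice}).
Thus $\supp\rho\setminus(-2,2)$ is countable, and $\rho_s$ is carried by its
union with $S$. In neither case is there a singular continuous part.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DN} J.~Dombrowski and P.~Nevai, \emph{Orthogonal polynomials, measures
and recurrence relations}, SIAM J. Math. Anal. \textbf{17} (1986), 752--759.

\bibitem{Gwa} E.~Gwaltney, \emph{Dirac operators with operator data of
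Wigner--von Neumann type}, arXiv:2109.13402.

\bibitem{HL} W.~A. Harris, Jr. and D.~A. Lutz, \emph{Asymptotic integration of
adiabatic oscillators}, J. Math. Anal. Appl. \textbf{51} (1975), 76--93.

\bibitem{JS} J.~Janas and S.~Simonov, \emph{A Weyl--Titchmarsh type formula for a
discrete Schr\"odinger operator with Wigner--von Neumann potential}, Studia Math.
\textbf{201} (2010), 167--189; arXiv:1003.3319.

\bibitem{Khr} S.~Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and
convergence of Wall's continued fractions in $L^2(\mathbb T)$}, J. Approx. Theory
\textbf{108} (2001), 161--248.

\bibitem{Kru} H.~Kr\"uger, \emph{On the existence of embedded eigenvalues}, J.
Math. Anal. Appl. \textbf{395} (2012), 776--787.

\bibitem{L11} M.~Lukic, \emph{Orthogonal polynomials with recursion coefficients
of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011),
485--509; arXiv:1008.3844.

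\bibitem{L13} M.~Lukic, \emph{Schr\"odinger operators with slowly decaying
Wigner--von Neumann type potentials}, J. Spectr. Theory \textbf{3} (2013),
147--169; arXiv:1201.4840.

\bibitem{L14} M.~Lukic, \emph{A class of Schr\"odinger operators with decaying
oscillatory potentials}, Comm. Math. Phys. \textbf{326} (2014), 441--458;
arXiv:1207.5077.

\bibitem{LO} M.~Lukic and D.~C. Ong, \emph{Generalized Pr\"ufer variables for
perturbations of Jacobi and CMV matrices}, J. Math. Anal. Appl. \textbf{444}
(2016), 1490--1514; arXiv:1409.7116.

\bibitem{MN} A.~M\'at\'e and P.~Nevai, \emph{Orthogonal polynomials and
absolutely continuous measures}, Approximation Theory IV, Academic Press, New
York, 1983, 611--617.

\bibitem{PS} F.~Peherstorfer and R.~Steinbauer, \emph{Orthogonal polynomials on
the circumference and arcs of the circumference}, J. Approx. Theory \textbf{102}
(2000), 96--119.

\bibitem{OPUC1} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle,
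Part~1: Classical Theory}, AMS Colloquium Publications 54.1, American Mathematical
Society, Providence, RI, 2005.

\bibitem{Sexp} B.~Simon, \emph{Orthogonal polynomials with exponentially decaying
recursion coefficients}, arXiv:math/0603099.

\bibitem{Rice} B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants},
Princeton University Press, Princeton, NJ, 2011.

\bibitem{Wei} J.~Weidmann, \emph{Zur Spektraltheorie von
Sturm--Liouville-Operatoren}, Math. Z. \textbf{98} (1967), 268--302.

\bibitem{Won} M.-W.~L. Wong, \emph{Generalized bounded variation and inserting
point masses}, Constr. Approx. \textbf{30} (2009), 1--15; arXiv:0707.1368.

\bibitem{Yaf} D.~R. Yafaev, \emph{Semiclassical asymptotic behavior of orthogonal
polynomials}, arXiv:1811.09254.

\end{thebibliography}

\end{document}
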